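# Independent sets of rectangles in one pass: the optimal ratio is Θ(log OPT)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Emek, Halldórsson and Rosén showed that a maximum set of disjoint intervals can be 2-approximated in one pass, in space proportional to the optimum $k$. We settle the corresponding question for arbitrary axis-parallel rectangles. A deterministic one-pass algorithm achieves ratio $O(\log k)$ in space $O(k^{1+\varepsilon})$, independently of the stream length and the coordinate range. This ratio is optimal, even for randomized algorithms whose space is an arbitrary function of $k$. Two passes give a constant ratio. The method extends to boxes in every fixed dimension and yields a $\operatorname{polylog}(k)$-competitive preemptive online algorithm. For intervals, it gives a 2-competitive preemptive algorithm using one random bit. This is optimal, and the previous best ratio was 6.

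## 1. Introduction

A *box* is a product $g=g_1\times\dots\times g_d$ of closed bounded intervals. For a family $\mathcal F$, let $\alpha(\mathcal F)$ be the largest number of pairwise disjoint members. We receive $n$ boxes in adversarial order and must output many pairwise disjoint ones. Throughout,
$$k=\alpha(\text{input})\ge1,\qquad \ell=\log_2(2k).$$
Space is counted in words, each holding a coordinate or $O(\ell)$ bits. Running time is unrestricted. Hidden constants depend only on $d$ and $\varepsilon$.

### Previous results

For intervals, Emek, Halldórsson and Rosén [12] gave a one-pass 2-approximation in space $O(k)$ and proved it optimal. Cabello and Pérez-Lantero [8] gave a simpler algorithm.

In the plane, space $O(k)$ suffices for a 3-approximation for unit squares [10] and a 4-approximation for unit-height rectangles [5]. For arbitrary rectangles we know of three guarantees.

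- Running the interval algorithm on both projections gives ratio $O(\sqrt k)$ in space $O(k)$.
- For coordinates in $\{1,\dots,U\}$, combining it with the divide-and-conquer of [2] gives ratio $O(\log U)$ in space $O(k\log U)$.
- Chan and Yu [9] estimate $k$ within a factor $O(1/\delta^2)$ in space $U^\delta\operatorname{polylog}n$, even with deletions.

Only the first is bounded in terms of $k$ alone, which is the kind of guarantee sought in [12].

In the *preemptive online* model, the algorithm always holds a disjoint family. It may accept a box only on arrival, and may later discard it permanently. The adversary is oblivious. Without preemption the ratio is $\Omega(n)$, even for intervals [3]. With preemption, Adler and Azar [1] obtained ratio 16 for intervals. This was improved to 6 in [12], which is still the bound cited in [6, 7]. For boxes with unrestricted coordinates, a $\operatorname{polylog}(n)$ ratio was known under random arrival order, without preemption [13].

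### New results

**Theorem 1.** Fix $d\ge2$ and $\varepsilon>0$. There are deterministic one-pass algorithms for boxes in $\mathbb R^d$ with

- (a) ratio $O(\ell^{d-1})$ and space $O(k^{1+\varepsilon})$;
- (b) ratio $O(\ell^{2d-1})$ and space $O(k\ell^{2d})$.

They only compare coordinates, and need no knowledge of $k$, $n$ or the coordinate range.

**Theorem 2.** Let $D\ge3$ and $N\ge1$. Consider streams of at most $ND2^D$ rectangles with integer coordinates in $[0,(8N)^D]$. Any one-pass algorithm that distinguishes
$$\alpha\le 2\cdot2^D\qquad\text{from}\qquad D2^D\le\alpha\le(D+2)2^D$$
with probability at least $2/3$ uses at least $N/(18D^2)$ bits.

Fix a large $D$ and let $N$ grow. It follows that, for any function $f$ and any $\gamma>0$, no one-pass algorithm with space $f(k)\,n^{1-\gamma}$ has ratio $(\frac12-\gamma)\log_2k$ for all large $k$. **Thus the ratio in Theorem 1(a) is optimal for rectangles, up to a constant factor.** A second pass removes the logarithm.

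**Theorem 3.** For fixed $d$ and $\varepsilon$, there is a deterministic two-pass $O(1)$-approximation in space $O(k^{1+\varepsilon})$.

**Theorem 4.** In the preemptive online model:

- (a) For intervals, an algorithm with one random bit and space $O(k)$ holds at least $(k+1)/2$ intervals in expectation. No algorithm has ratio below 2.
- (b) For boxes in $\mathbb R^d$, $d\ge2$, there is a randomized $O(\ell^{3d+1})$-competitive algorithm with space $O(k\ell^{2d})$. Every algorithm has ratio $\Omega(\log k)$.

We do not determine the optimal power of the logarithm in Theorem 1(a) for $d\ge3$, or in Theorem 4(b).

### Method and credit

The main contribution is Theorem 1. We grow a grid as the stream arrives. Each box produces $2d$ *cells*, obtained by keeping one side exact and rounding the others outward. Only inclusion-minimal cells are stored.

The rounding uses an *earlier* version of the grid, selected by the coordinate that is kept exact. Section 4 shows that many cells are nevertheless disjoint. Section 5 shows that few cells are minimal, provided the grid is also refined at the exact sides of cells that survive for a long time.

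The tree in Section 2 is a variant of the window partition of [8]. The invariant that every discarded object leaves something stored inside it comes from [12]. The lower bound adapts the tree of interval stacks of [12] and the chained-index method of [10]. It uses the second dimension to simulate weights; Dark, Diddapur and Konrad [11] showed that weighted intervals admit no constant ratio. Theorem 3 uses grid representatives as in [4, 9]. In Theorem 4(a), the new part is the upper bound.

## 2. Split trees

A *split tree* is a growing binary tree whose nodes are open intervals. The root is $\mathbb R$. Making a *cut* at a point $p$ of a leaf $(u,v)$ gives it the children $(u,p)$ and $(p,v)$.

All trees share a clock, which advances by one at each cut. The *birth time* $b(W)$ of a node is the time at which it was created. Roots are born at time 0.

For a nonempty interval $E$, let $\operatorname{out}_t(E)=(u,v)$. Here $u$ is the nearest cut present at time $t$ that lies to the left of all points of $E$, and $v$ is the nearest such cut to the right. Missing cuts are replaced by $\mp\infty$. Then $E\subseteq\operatorname{out}_t(E)$, and
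$$E'\subseteq E,\quad t'\ge t\quad\Longrightarrow\quad \operatorname{out}_{t'}(E')\subseteq\operatorname{out}_t(E).$$

**Feeding an interval to a tree.** Each leaf has a *core*, initially the whole leaf. To *feed* a closed interval $I$, proceed as follows.

- If $I$ contains a cut, do nothing.
- Otherwise $I$ lies in a leaf. If $I$ meets its core, replace the core by their intersection.
- If $I$ misses the core, cut the leaf at the endpoint of the core nearest to $I$. Give the child containing $I$ the core $I$.

The *home* of $I$ is the smallest node containing $I$ immediately after this operation. It is never changed.

The *pivot* $p(W)$ of an internal node is its cut. The pivot of a leaf is any chosen point of its core. Unless stated otherwise, pivots refer to the final tree.

If the home $W$ of $I$ is internal when $I$ arrives, then $I$ contains its cut. Otherwise $I$ contains the core of $W$ from then on, and any later cut of $W$ lies in that core. In both cases,
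$$p(W)\in I\subseteq W. \tag{1}$$
Different nodes have different pivots. Moreover, $p(W')\in W$ if and only if $W'\subseteq W$.

**Lemma 5.** If the fed intervals have independence number at most $k$, the tree has fewer than $2k$ cuts.

*Proof.* Once feeding has begun, the closure of every leaf contains a fed interval. Indeed, suppose $I$ lies to the right of the core of $(u,v)$ and causes a cut at $p$. Then $I\subseteq(p,v)$. Also, $p$ is the right endpoint of an earlier interval contained in $(u,p]$. The other case is symmetric. Alternate leaves have disjoint closures, so there are at most $2k$ leaves. ∎

### The online algorithm for intervals

We prove the upper bound of Theorem 4(a). Feed all intervals to one tree. Call a leaf *occupied* if it is the home of some interval. Maintain a red solution and a blue solution as follows.

- An occupied leaf holds two intervals, possibly equal, among those with that home. The red one has the smallest right endpoint. The blue one has the largest left endpoint.
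- If $I$ lies to the right of the core and causes a cut, the left child inherits the red interval and the blue one is dropped. The right child holds $I$ in both colours. The other case is symmetric.
- An inherited interval is dropped when its leaf becomes occupied.

A red interval held by a leaf $(u,v)$ lies in $(u,v]$, and a blue one lies in $[u,v)$. Intervals receive colours only on arrival. Hence each colour is a valid preemptive solution.

Suppose there are $m$ cuts and $h$ occupied leaves. Then $|\text{red}|+|\text{blue}|=m+1+h$. By (1), the cuts and the pivots of occupied leaves meet every input interval, so $k\le m+h$. Choosing a colour by one initial coin flip gives expected size at least $(k+1)/2$. Lemma 5 bounds the space. ∎

### Footprints

An interval $I=[x,y]$ with home $(u,v)$ has two *footprints*, $(u,y]$ and $[x,v)$.

**Lemma 6.** Among $h$ pairwise disjoint intervals satisfying (1), at least $h/4$ have footprints that can be chosen pairwise disjoint.

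*Proof.* Consider only the $h$ pivots of their homes. Each interval contains its own pivot and no other. Call an interval *branching* if its home contains other pivots on both sides of its own.

In the inclusion forest of the homes, a branching home has at least two children. So fewer than $h/2$ intervals branch. Every other interval has a footprint containing only its own pivot. Sort these footprints by pivot and keep the first, third, fifth, and so on. The skipped pivots separate them. ∎

## 3. The one-pass summary

Fix an integer $q\ge4$ and put
$$B=2q^2,\qquad L=1+\lfloor\log_q(2k)\rfloor .$$
The number $L$ appears only in the analysis.

For each coordinate $c\in[d]$ and each *level* $j\ge0$, keep a split tree $T_{c,j}$. Untouched trees take no memory. Between arrivals we maintain:

> **(I)** Every leaf of $T_{c,j+1}$ contains fewer than $B$ cuts of $T_{c,j}$.

An arriving box $g$ is processed in three steps.

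**Step 1: find levels and homes.** For each $c$, let $j_c\ge0$ be the least level such that $g_c$ contains no cut of $T_{c,j_c+1}$. If $j_c=0$, feed $g_c$ to $T_{c,0}$. Let the home $W_c(g)$ be the smallest node of $T_{c,j_c}$ containing $g_c$.

If $j_c\ge1$, then $g_c$ contains a cut of $T_{c,j_c}$. So (1) holds at every level. A cut made by feeding $g_c$ lies outside $g_c$. Hence, by (I), $g_c$ now contains fewer than $B$ cuts of $T_{c,j_c}$.

**Step 2: offer cells.** For each $c$ and each of the two footprints of $g_c$, form a *cell*. This is a product of $d$ intervals:

- its $c$-th factor is the footprint;
- its $c'$-th factor, for $c'\ne c$, is $\operatorname{out}_s(g_{c'})$, taken in $T_{c',j_{c'}}$ at the time $s=b(W_c(g))$.

The cell contains $g$, which is its *witness*. Its *type* consists of $(j_1,\dots,j_d)$, the *direction* $c$, and the choice of left or right footprint.

If the cell contains a stored cell of the same type, discard it. Otherwise store it with its witness, and delete all stored cells of that type that contain it.

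The footprint keeps one endpoint of $g_c$ exact. This point is the cell's *mark*, and we call it a $(c,j_c)$-mark. A newly stored mark has *age* 0. A mark of age $a$ has *weight* $(q/2)^a$. Marks are deleted with their cells.

**Step 3: restore (I).** Whenever a new cut of $T_{c,j}$ brings the number of such cuts in a leaf $V$ of $T_{c,j+1}$ to $B$, *refine* $V$ as follows.

Choose a median of these $B$ cuts, and at most $q-1$ weighted quantiles of the $(c,j)$-marks in $V$. These at most $q$ points divide $V$ into open pieces. Each piece contains at most $B/2$ of the cuts and at most a $1/q$ fraction of the weight.

Increase by one the age of every $(c,j)$-mark in $V$. Then insert the chosen points as cuts of $T_{c,j+1}$, one at a time. After each insertion, apply the same rule one level higher.

This completes the description.

A refined leaf has received at least $B/2$ new cuts from the level below since its birth. So if $m_j$ counts the cuts of $T_{c,j}$, then $m_{j+1}\le 2qm_j/B=m_j/q$. Boxes with disjoint projections are disjoint, so Lemma 5 gives $m_0<2k$. Therefore:

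- at most $L$ levels are used;
- each tree has fewer than $4k$ nodes;
- all trees together take space $O(k)$.

The next two sections prove the following.

**Proposition 7.** The stored witnesses contain $\Omega\big(k/(L^d\ell^{d-1})\big)$ pairwise disjoint boxes. The summary takes space $O(k\,q^{4d-2}L^{d+1}\ell^{d-1})$.

## 4. The approximation guarantee

Let $\mu$ be the largest number of pairwise disjoint cells among all cells ever offered. Every offered cell contains a stored cell, and hence a stored witness. So it suffices to show $\mu=\Omega(k/(L^d\ell^{d-1}))$.

From an optimal solution, choose a set $\mathcal O$ of at least $k/L^d$ boxes with the same level vector. Write $T_c$ for the tree they use in coordinate $c$.

### 4.1 Columns

**Lemma 8.** Fix a coordinate $c$. We can choose a footprint $\varphi_c(g)$ of $g_c$ for each $g\in\mathcal O$, colour $\mathcal O$ with $O(\ell)$ colours, and partition each colour class into *columns*, with the following properties. For a column $\kappa$, put
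$$U(\kappa)=\bigcup_{g\in\kappa}\varphi_c(g),\qquad \tau(\kappa)=\min_{g\in\kappa}b(W_c(g)).$$

1. The intervals $g_c$, $g\in\kappa$, have a common point. In particular, $U(\kappa)$ is an interval.
2. If $\kappa\ne\kappa'$ have the same colour and $t\ge\max(\tau(\kappa),\tau(\kappa'))$, then $\operatorname{out}_t(U(\kappa))$ and $\operatorname{out}_t(U(\kappa'))$ are disjoint.

*Proof.* Rank the pivots of $T_c$ from left to right. Let $\varphi_c(g)$ be the footprint containing fewer pivots. Suppose it contains at least $\lambda$ and fewer than $2\lambda$ of them, where $\lambda$ is a power of two. There are $O(\ell)$ possible values of $\lambda$. Put $h=\lceil\lambda/2\rceil$ and define two sets.

- $Q_\lambda$ consists of the pivots whose rank is divisible by $h$.
- $Q'_\lambda$ consists of the pivots $p(W)$ such that $W$ contains at least $h$ pivots on each side of $p(W)$.

Distinct members of $Q_\lambda$ differ in rank by at least $h$. The same holds for $Q'_\lambda$. Indeed, of two distinct nodes, one does not contain the other's pivot, so one entire side of it lies between the two pivots.

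If $g_c$ contains at least $h$ pivots, it meets $Q_\lambda$. Otherwise each footprint contains at least $\lambda-h+1\ge h$ pivots outside $g_c$. In that case the pivot of its home belongs to $Q'_\lambda$.

So we can assign $g$ to a point of $g_c$ in one of these two sets. Its *preliminary colour* records $\lambda$, which set was used, and the position of the point within that set modulo 8. A column consists of the boxes with the same preliminary colour and the same point. This gives property 1.

The points of two columns of the same preliminary colour differ in rank by at least $8h\ge4\lambda$. Two intersecting footprints of this colour form an interval with fewer than $4\lambda$ pivots. Therefore the intervals $U(\kappa)$ within a preliminary colour are pairwise disjoint.

Now process the columns of one preliminary colour in order of $\tau$. Give each one of five secondary colours, different from those of the two nearest processed columns on its left and the two nearest on its right.

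Suppose $\kappa$ receives the same secondary colour as an earlier column $\kappa'$. Then two already processed columns lie between them. Each has a member whose home was born by time $\tau(\kappa)$. The pivots of these two homes are distinct and lie strictly between $U(\kappa)$ and $U(\kappa')$.

One of the two homes does not contain the other's pivot. So it has an endpoint weakly between the two pivots. This endpoint is a cut present at time $\tau(\kappa)$, and it separates $U(\kappa)$ from $U(\kappa')$. This gives property 2. ∎

Apply the lemma in coordinates $1,\dots,d-1$, and keep the boxes with the most common colour vector. Their number $m$ satisfies
$$m=\Omega\big(k/(L^d\ell^{d-1})\big). \tag{2}$$
We will show that $\mu=\Omega(m)$.

### 4.2 Fibres and groups

A *fibre* $F$ is the nonempty set of all kept boxes having a given tuple of columns $(\kappa_1,\dots,\kappa_{d-1})$. Put
$$\tau(F)=\max_{c<d}\tau(\kappa_c),\qquad X_t(F)=\prod_{c<d}\operatorname{out}_t(U(\kappa_c)).$$
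Since $\mathcal O$ is a disjoint family, Lemma 8 gives two facts.

- **(F1)** Within a fibre, the last factors $g_d$ are pairwise disjoint.
- **(F2)** If $F\ne F'$ and $t\ge\max(\tau(F),\tau(F'))$, then $X_t(F)\cap X_t(F')=\emptyset$.

Divide each fibre $F$ into *groups*, using $T_d$ as it was at time $\tau(F)$. A box whose last factor contains a cut forms a group by itself. The other boxes are grouped by the leaf containing their last factor. Let $G$ be the total number of groups.

The next lemma handles the case of many groups, and the one after it the case of few.

**Lemma 9.** $\mu\ge G/(3(d-1))$.

*Proof.* Choose one box from each group. Within each fibre, sort the chosen boxes by last factor and keep the first, fourth, seventh, and so on. At least $G/3$ boxes remain.

Between two remaining boxes of a fibre $F$ lie two boxes from different groups. The convex hull of their last factors contains a cut present at time $\tau(F)$. Hence the remaining boxes of $F$ have pairwise disjoint intervals $\operatorname{out}_{\tau(F)}(g_d)$.

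For each fibre, choose a coordinate $c<d$ with $\tau(\kappa_c)=\tau(F)$. Keep only the boxes whose fibre chose the most common $c$, counted by boxes. This loses a factor of at most $d-1$.

For each kept box $g\in F$, take its cell of direction $c$ with footprint $\varphi_c(g)$. This cell was rounded at time $b(W_c(g))\ge\tau(\kappa_c)=\tau(F)$. So it lies in
$$X_{\tau(F)}(F)\times\operatorname{out}_{\tau(F)}(g_d),$$
and its $c$-th factor lies in $U(\kappa_c)$.

Consider two of these cells. If their $c$-th columns differ, their $c$-th factors are disjoint. Otherwise their fibres have the same value of $\tau$. If the fibres differ, (F2) separates the cells. If the fibres coincide, the last coordinate separates them. ∎

**Lemma 10.** $\mu\ge (m-G)/4-2^dG$.

*Proof.* An *enlarged cell* of $g\in F$ is a set $X_s(F)\times J$, where $s=b(W_d(g))$ and $J$ is a footprint of $g_d$. It contains an offered cell of direction $d$.

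We build a family $\mathcal D$ of pairwise disjoint enlarged cells, processing the groups in nondecreasing order of $\tau(F)$. It suffices to show that a group of size $h$ increases $|\mathcal D|$ by at least $(h-1)/4-2^d$. For $h=1$, do nothing.

Let $h\ge2$. Let $F$ be the fibre, put $t=\tau(F)$, and let $V$ be the leaf at time $t$ that defines the group. Put $R=X_t(F)\times V$.

By (1) and (F1), the last factors in the group have distinct homes, all contained in $V$. So at least $h-1$ of these homes are proper descendants of $V$, and were born after time $t$. By Lemma 6, we get at least $(h-1)/4$ pairwise disjoint enlarged cells inside $R$. Remove from $\mathcal D$ all members meeting $R$, and add these cells.

It remains to show that at most $2^d$ members are removed. Call $(u,x]$ and $[x,v)$, for $u<x<v$, *end segments* of $(u,v)$. Let $E=X_s(F')\times J$ be a removed member. We claim that every factor of $E$ contains an end segment of the corresponding factor of $R$.

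First, $F'\ne F$, because cells added for other groups of $F$ lie over leaves disjoint from $V$. Also $\tau(F')\le t$. If $s\ge t$, then $X_s(F')\subseteq X_t(F')$, which misses $X_t(F)$ by (F2). Hence $s<t$. Now consider each coordinate.

- If $c<d$ and the two fibres have the same $c$-th column, then $E_c\supseteq R_c$, since $s<t$.
- If $c<d$ and the columns differ, then $E_c$ contains $U(\kappa'_c)$, which misses $R_c$ by Lemma 8. An interval that meets $R_c$ and has a point outside it contains an end segment of it.
- In coordinate $d$, the footprint $J$ is an end segment of a node born at time $s<t$. This node meets the time-$t$ leaf $V$, so it contains $V$. As $J$ meets $V$, it contains an end segment of $V$.

This proves the claim. Record for each removed member which end it covers in each coordinate. Two members with the same record would intersect. So there are at most $2^d$ of them. ∎

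The two lemmas give $m\le4\mu+(1+2^{d+2})G=O(\mu)$. With (2), this proves the first assertion of Proposition 7.

## 5. The space bound

A cell has $2d$ endpoints. All except its mark are cuts or infinite. Two cells of one type that agree in these $2d-1$ endpoints are nested, so they are never both stored. Hence the number of stored cells is always at most
$$M=2d\,L^d(2k)^{2d-1}.$$
We use this crude bound to obtain a much better one.

**Lemma 11.** A $(c,j)$-mark lying in a leaf of $T_{c,j+1}$ has age at most $A=\log_{q/2}M=O(L)$.

*Proof.* We show by induction that in each leaf the marks of positive age have total weight at most $M$. Marks of age zero add at most $M$. So after a refinement, each piece has weight at most $(2M/q)(q/2)=M$. Between refinements, marks of positive age can only disappear.

Thus a mark of age $a$ in a leaf satisfies $(q/2)^a\le M$. Finally, $A=O(L)$ because $q/2\ge\sqrt q$ and $\log M=O(\ell)$. ∎

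**Lemma 12.** Every point lies in at most
$$\Delta=B^{2d-2}(A+2)(B+1)=O(q^{4d-2}L)$$
stored cells of any one type.

*Proof.* Fix a point $z$ and a type. Let $c$ be its direction and put $j=j_c$. By symmetry, assume its footprints have the form $(u,y]$.

*Step A: reduction to a chain.* Take a cell containing $z$ that was rounded at time $s$. For $c'\ne c$, its $c'$-th factor contains fewer than $B$ cuts present at time $s$. Record how many of them lie to the left of $z_{c'}$, and how many to the right. There are at most $B^{2d-2}$ possible records.

As cuts are added, the $i$-th nearest cut on either side of $z_{c'}$ only moves closer. So of two cells with the same record, the one with the later rounding time is contained in the other in every coordinate $c'\ne c$.

Let $C_1,\dots,C_r$ be the stored cells of this type that contain $z$ and have a given record. We show $r\le(A+2)(B+1)$. We may assume $r>B+1$.

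Their homes in coordinate $c$ all contain $z_c$. Order them so that $W_1\supseteq\dots\supseteq W_r$. The rounding times $b(W_i)$ are then nondecreasing. Let $I_i$ be the $c$-th factor of the witness of $C_i$, let $y_i$ be its right endpoint, and let $p_i=p(W_i)$.

For $i<i'$, only the mark can prevent $C_{i'}\subseteq C_i$. Stored cells are incomparable, so $y_1<\dots<y_r$. The homes are distinct, since equal homes would give nested cells.

The node $W_{i+1}$ contains $y_{i+1}>y_i\ge p_i$, so it lies to the right of $p_i$. Therefore
$$p_1<\dots<p_{r-1}<z_c\le y_1<\dots<y_r .$$
In particular, for $i<r$ the interval $I_i$ contains $p_i,\dots,p_{r-1}$ and $y_1$.

*Step B: a long chain ages its first mark.* When $C_i$ was stored, $W_i$ existed, so $p_1,\dots,p_{i-1}$ were already cuts. When $C_1$ was stored, $I_1$ contained fewer than $B$ cuts, so $p_B$ was not yet a cut. Thus each $C_i$ with $i>B$ was stored after $C_1$.

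For $B<i<r$, let $V_i$ be the leaf of $T_{c,j+1}$ that contained $I_i$ when $C_i$ was stored. It contains $y_1$, the mark of $C_1$. Each change of the leaf containing this mark increases its age. By Lemma 11, the $V_i$ take at most $A+1$ distinct values.

Suppose $h$ indices share the same leaf $V$. When the cell with the largest of these indices was stored, the other $h-1$ pivots were already cuts in $V$. During Step 2 of the algorithm, a leaf contains at most $B$ cuts from the level below. So $h\le B+1$.

Hence $r-1-B\le(A+1)(B+1)$, as required. ∎

The last ingredient is the standard divide-and-conquer argument of [2].

**Lemma 13.** If no point lies in more than $\Delta$ of $r\ge1$ boxes in $\mathbb R^d$, then at least $r/(\Delta(1+\log_2r)^{d-1})$ of them are pairwise disjoint.

*Proof.* For $d=1$, greedy colouring by left endpoint uses at most $\Delta$ colours.

For $d>1$, take a hyperplane orthogonal to the first axis with at most half of the boxes strictly on each side. Set aside the boxes meeting it and recurse on both sides. There are at most $1+\log_2r$ recursion depths. So the families set aside at some depth contain at least $r/(1+\log_2r)$ boxes in total.

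These families are separated from one another. Each has the same intersection pattern as its section by its hyperplane. Apply induction on $d$ to each. ∎

Apply Lemmas 12 and 13 to the witnesses of one type. There are at most $k\Delta(1+\log_2M)^{d-1}$ of them. Summing over at most $2dL^d$ types completes the proof of Proposition 7.

## 6. The streaming and online algorithms

### Proof of Theorem 1

For (b), take $q=4$, so that $L=O(\ell)$. Output a largest disjoint family of witnesses. Exhaustive search finds one within the same space bound.

For (a), put $\delta=\varepsilon/(4d)$ and divide the stream into phases $i=0,1,2,\dots$. Phase $i$ runs a fresh summary with $q_i=\max(4,\lceil2^{\delta i}\rceil)$. It ends as soon as its witnesses contain $2^i$ disjoint boxes. We save these boxes, discard everything else, and start the next phase. The output is the last saved family.

Let $k_i$ be the optimum of the boxes in phase $i$. Apply Proposition 7 just before the last arrival of that phase. Since $L=O(\log(k_i+2))$, we get
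$$k_i=O\big(2^i\log^{2d-1}(k_i+2)\big),$$
and hence $k_i=O(4^i)$. By the choice of $q_i$, this means that $L=O(1)$ in every phase. Applying Proposition 7 again gives $k_i=O(2^i\ell^{d-1})$.

Let $r\ge1$ be the final, unfinished phase. Then
$$k\le\sum_{i\le r}k_i=O(2^r\ell^{d-1}),$$
and the output has size $2^{r-1}$. Since $2^{r-1}\le k$, every $q_i$ is $O(k^\delta)$. The space is $O(k^{1+(4d-2)\delta}\ell^{d-1})=O(k^{1+\varepsilon})$. ∎

The summary itself is updated in time polynomial in $k$. In the plane, exhaustive search can be replaced by Mitchell's polynomial-time constant-factor approximation [14]. This preserves the ratio $O(\log k)$, at the cost of $\operatorname{poly}(k)$ scratch space.

### Proof of the upper bound in Theorem 4(b)

Run the summary with $q=4$. When a cell with witness $g$ is stored, give it the least positive integer colour not used by a stored cell of the same type whose witness meets $g$.

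We claim that only $O(\ell)$ colours occur. Let $Z_c$ consist of the endpoints of $g_c$ and the pivots of the current tree $T_{c,j_c}$ that lie in $g_c$. The interval $g_c$ contains fewer than $B$ cuts and meets at most $B$ leaves. So $|Z_c|\le2B+1$.

Let $g'$ be a witness of the same type that meets $g$. In each coordinate, either $g'_c$ contains an endpoint of $g_c$, or $g'_c\subseteq g_c$. In the second case $g'_c$ contains a point of $Z_c$, by (1). So $g'$ contains a point of $\prod_cZ_c$. By Lemma 12, there are at most $(2B+1)^d\Delta=O(\ell)$ such witnesses. This proves the claim.

Call a pair (type, colour) a *class*. The witnesses in each class form a valid preemptive solution. Define the *height* of a class as the maximum of its colour and $j_1+1,\dots,j_d+1$.

There are $O(h^d)$ possible classes of height $h$. So we can choose a class in advance with probability proportional to $h^{-(d+2)}$, and maintain its solution.

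Every class that occurs has height $O(\ell)$, and is chosen with probability $\Omega(\ell^{-(d+2)})$. By Proposition 7, there are $\Omega(k/\ell^{2d-1})$ stored cells. The expected solution size is $\Omega(k/\ell^{3d+1})$. ∎

## 7. Lower bounds

### The construction

Take indices $\theta_0,\dots,\theta_{D-1}\in[N]$ and strings $Y_0,\dots,Y_{D-1}\in\{0,1\}^N$. We assign a horizontal *range* to each node of a complete binary tree of depth $D$. The root has range $[0,(6N+2)^D]$.

For a node $w$ of depth $i<D$, rescale its range to $[0,6N+2]$. In these coordinates, define
$$J_{w,a}=[3a,\;3N+3a]\qquad(a\in[N]),$$
and give its two children the ranges
$$[3\theta_i-2,\;3\theta_i-1]\qquad\text{and}\qquad[3N+3\theta_i+1,\;3N+3\theta_i+2].$$

Call $J_{w,a}$ *good* if $a=\theta_i$, and *bad* otherwise. A good interval misses both child ranges, so all good intervals are pairwise disjoint. A bad interval contains the left child range if $a<\theta_i$, and the right one if $a>\theta_i$.

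The stream consists of blocks $0,\dots,D-1$. Block $i$ contains the rectangles
$$J_{w,a}\times[\,4r2^i+1,\;4(r+1)2^i-1\,]$$
for all nodes $w$ of depth $i$, all rows $0\le r<2^{D-i}$, and all $a$ with $Y_i[a]=1$. It depends only on $Y_i$ and $\theta_0,\dots,\theta_{i-1}$.

Form $4^D$ test points by pairing one abscissa from each leaf range with the ordinates $4t+2$, $0\le t<2^D$. A bad rectangle of block $i$ contains at least $2^{D-i-1}\cdot2^i=2^{D-1}$ test points. Hence
$$\text{a disjoint family contains at most }2\cdot2^D\text{ bad rectangles.} \tag{3}$$

If $Y_i[\theta_i]=0$ for all $i$, every rectangle is bad and $\alpha\le2\cdot2^D$. If $Y_i[\theta_i]=1$ for all $i$, there are exactly $D2^D$ good rectangles, and they are pairwise disjoint. Then $D2^D\le\alpha\le(D+2)2^D$.

### Proof of Theorem 2

For $0\le h\le D$, define a distribution $H_h$ as follows. The pairs $(Y_i,\theta_i)$ are independent and uniform, conditioned on $Y_i[\theta_i]=1$ for $i<h$ and on $Y_i[\theta_i]=0$ for $i\ge h$.

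Suppose an algorithm with $S$ bits distinguishes the two cases. Its acceptance probabilities on $H_0$ and $H_D$ differ by at least $1/3$. So for some $i$, those on $H_i$ and $H_{i+1}$ differ by at least $1/(3D)$. Fix its random bits and all pairs other than $(Y,\theta)=(Y_i,\theta_i)$ so that this gap is preserved.

The memory state $Z$ after block $i$ is now a function of $Y$, and the rest of the stream is a function of $\theta$. So the distributions of $(Z,\theta)$ given $Y[\theta]=0$ and given $Y[\theta]=1$ have total variation distance $\eta\ge1/(3D)$.

Let $Y$ and $\theta$ be uniform and independent. Pinsker's inequality and the independence of the bits of $Y$ give
$$\frac{\eta^2}{2}\le I(Y[\theta];Z,\theta)=\frac1N\sum_{a=1}^N I(Y[a];Z)\le\frac{I(Y;Z)}N\le\frac SN .$$
Thus $S\ge N/(18D^2)$. ∎

### The lower bounds in Theorem 4

Let every $Y_i$ be all ones, and choose the $\theta_i$ independently and uniformly. For a fixed node and row, all $N$ rectangles share a point. So at the end of block $i$, an online algorithm holds at most $2^D$ rectangles of that block. They were chosen independently of $\theta_i$, so each is good with probability $1/N$.

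By (3), the expected final size is at most $(2+D/N)2^D$. The optimum lies between $D2^D$ and $(D+2)2^D$. Taking $N\ge D$ gives ratio $\Omega(\log k)$.

For intervals, omit the rows and append the $2^D$ leaf ranges to the stream, as in [12]. The optimum is at least $2^{D+1}-1$. Every interval other than a good one contains a leaf range. So the algorithm holds at most $2^D+2^D/N$ intervals in expectation. The ratio tends to 2 as $D,N\to\infty$. ∎

## 8. Two passes: proof of Theorem 3

In the first pass, feed all $c$-th factors to one split tree, for each $c$. Its pivot set $P_c$ has fewer than $4k$ points and meets every $c$-th factor.

Put $\delta=\varepsilon/(4d)$ and $q=\max(2,\lceil\max_c|P_c|^\delta\rceil)$. The *level-$j$ points* of $P_c$ are those whose rank is divisible by $q^j$. There are $O(1)$ nonempty levels.

In the second pass, give each factor the highest level $j$ for which it contains a level-$j$ point. It contains fewer than $q$ such points. Round it outward to the open interval bounded by the nearest level-$j$ points outside it. For each level vector and each resulting rounded box, store one input box.

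For a fixed level vector, each point lies in at most $q^{2d}$ distinct rounded boxes, and there are $k^{O(1)}$ rounded boxes in all. By Lemma 13, the space is $O(kq^{2d}\ell^{d-1})=O(k^{1+\varepsilon})$.

For the ratio, take $\Omega(k)$ boxes of an optimal solution with a common level vector. In each coordinate, the points of that level divide the line into gaps. Label the gaps 0 or 1, independently and uniformly. Keep a box if, in every coordinate, the gap just before its first point has label 0 and the gap just after its last point has label 1. Each box is kept with probability $4^{-d}$.

The roundings of two disjoint intervals can meet only if the gap after the last point of one is the gap before the first point of the other. The labels exclude this for kept boxes. So the kept boxes have pairwise disjoint roundings, and each rounding contains a stored box. Hence the stored boxes contain a disjoint family of size $\Omega(k)$. ∎
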